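\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\cond}[1]{\quad\parbox{0.8\textwidth}{\emph{#1}}}
\newcommand\Xs{\mathscr{X}}
\newcommand\Ks{\mathscr{K}}
\newcommand\Ms{\mathscr{M}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Mb{\mathbf{M}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\Pb{\mathbf{P}}
\newcommand\Eb{\mathbf{E}}
\newcommand\Zp{\mathbb{Z}_+}
\newcommand\one{\mathbf{1}}
\newcommand\ka{\kappa}
\newcommand\ph{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\ol{\overline}
\newcommand\p{\partial}
\DeclareMathOperator{\Var}{Var}
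\DeclareMathOperator*{\wlim}{w^*\text{-}lim}

\begin{document}

\title[Boundary convergence of branching Markov chains]{A short proof of boundary convergence for branching Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaimanovich and Woess proved that, for a branching Markov chain with constant branching ratio and a uniform $L\log L$ bound, the rescaled populations give rise to a non-zero random limit measure on every compact stationary space of the underlying chain, and converge to that measure on every Dirichlet regular compactification. We give a short self-contained proof. A single $L^1$ estimate for martingale increments yields the existence, the mean and the positivity of the limit, and a superharmonic majorant yields the convergence of the populations themselves. The argument allows extinction and makes no use of Dirichlet regularity.
\end{abstract}


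\maketitle

\setcounter{section}{-1}
\section{Introduction}

When a transient Markov chain converges to a boundary of its state space, one may ask how a branching population driven by this chain distributes its mass over that boundary. The question was answered in 2022 in two independent papers. \textsc{Kaimanovich -- Woess} \cite{KW} allowed the reproduction law to depend on the position, and proved convergence to a random boundary measure for Dirichlet regular compactifications. \textsc{Candellero -- Hutchcroft} \cite{CH} dealt with the Martin compactification, for one common offspring law and independent displacements. In the second setting the total mass is governed by the theorem of \textsc{Kesten -- Stigum} \cite{KS}. In the first one the population size is not a Galton -- Watson process, and the main effort goes into extending that theorem.

The purpose of this note is to prove the main theorem of \cite{KW}, including this extension, by a shorter and more elementary route.

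\begin{dfn}
Let $\Xs$ be a countable set. A \emph{population} is a finitely supported function $m:\Xs\to\Zp$, where $m(x)$ counts the particles at $x$. Its \emph{size} is $\|m\|=\sum_x m(x)$, and $\Ms$ is the set of all populations. Given probability measures $\Pi_x$ on $\Ms$, $x\in\Xs$, the \emph{branching Markov chain} $\Mb=(M_n)_{n\ge0}$ evolves as follows. Each particle of $M_n$ independently produces an offspring population, which has law $\Pi_x$ if the particle is at $x$, and $M_{n+1}$ is the sum of these populations. The law of the size under $\Pi_x$ is the \emph{offspring distribution} $\pi_x$.
\end{dfn}

Two hypotheses are in force throughout.
\begin{equation}\label{BR}\tag{\emph{BR}}
\cond{All the $\pi_x$ have the same mean $\rho$, and $1<\rho<\infty$.}
\end{equation}
\begin{equation}\label{UL}\tag{\emph{UL}}
\cond{There is a probability measure $\pi$ on $\Zp$ with $\sum_{j\ge1}\pi(j)\,j\log j<\infty$ such that $\pi_x[j,\infty)\le\pi[j,\infty)$ for all $x$ and $j$.}
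\end{equation}
The second one is the \emph{uniform $L\log L$ condition}. The standing assumptions of \cite{KW} also include irreducibility and transience of the underlying chain, which we do not need, and $\pi_x(0)=0$. The latter makes the \emph{survival event} $S=[M_n\ne0\text{ for all }n]$ certain. We do not impose it, and assert positivity on $S$ instead.

Section \ref{sec:basic} fixes the notation. In Section \ref{sec:mart} we show that the martingale attached to a bounded harmonic function has increments which are absolutely summable in $L^1$ (Theorem \ref{thm:sum}). This gives almost sure and $L^1$ convergence at once. Applied to a large initial population, the same bound gives positivity of the limit (Theorem \ref{thm:pos}). These two brief arguments replace the analysis of Laplace transforms and the proof of unbounded growth in \cite[Section~2]{KW}.

Section \ref{sec:lim} contains the main result, Theorem \ref{thm:main}. Its last part says that $\rho^{-n}M_n$ converges in \emph{any} metrisable compactification in which the underlying chain converges. Thus the Dirichlet problem drops out of both the statement and the proof, and the convergence theorem of \cite{CH} is obtained as a special case.

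No result on branching processes is quoted in the proof. Beyond basic measure theory and topology, we use the almost sure convergence of non-negative supermartingales, and \emph{L\'evy's theorem}: if $(\Fc_n)$ is a filtration and $Y$ is bounded and $\sigma(\bigcup_n\Fc_n)$-measurable, then $\EE[Y\mid\Fc_n]\to Y$ almost surely. The individual devices have precedents, which are indicated where they are used.

\section{Notation and first moments}\label{sec:basic}

We write $\langle\mu,f\rangle$ for the integral of $f$ with respect to $\mu$, and regard populations as measures on $\Xs$. Fix an initial population $m\neq0$. The law of $\Mb$ with $M_0=m$ and its expectation are $\PP_m$ and $\EE_m$ (or $\PP_x$ and $\EE_x$ if $m=\delta_x$), and $\Fc_n=\sigma(M_0,\dots,M_n)$. Since $\Ms$ is countable, the almost sure statements below carry over to random non-zero initial populations.

The \emph{underlying chain} $(X_n)$ on $\Xs$ has the transition probabilities
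$$
p(x,y)=\frac1\rho\sum_{m'\in\Ms}\Pi_x(m')\,m'(y)\,.
$$
Its transition operator is $P$, and $\Pb_x,\Eb_x$ refer to this chain started at $x$. A bounded function $f$ is \emph{harmonic} if $Pf=f$.

For any bounded $f$ on $\Xs$ put
$$
W_n^f=\rho^{-n}\langle M_n,f\rangle\,,\qquad W_n=W_n^{\one}=\rho^{-n}\|M_n\|\,.
$$
The offspring $m'$ of a particle at $x$ satisfies $\EE\langle m',f\rangle=\rho\,Pf(x)$. Summing over the particles and iterating, we get
\begin{equation}\label{eq:mean}
\EE_m\bigl[W_{n+1}^f\mid\Fc_n\bigr]=W_n^{Pf}\,,\qquad \EE_m W_n^f=\langle m,P^nf\rangle\,.
\end{equation}
So $(W_n^f)$ is a martingale when $f$ is harmonic, and $\EE_m\|M_n\|=\rho^n\|m\|$. The sequence $(W_n)$ is called the \emph{population martingale}.

\section{Convergence and positivity of the martingales}\label{sec:mart}

\subsection{Summable increments}

\begin{thm}\label{thm:sum}
There is a non-increasing function $\ep:[1,\infty)\to[0,\infty)$ tending to $0$ at infinity such that, for every $m\ne0$ and every harmonic $f$ with $|f|\le1$,
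\begin{equation}\label{eq:sum}
\sum_{n\ge0}\EE_m\bigl|W_{n+1}^f-W_n^f\bigr|\le\|m\|\;\ep(\|m\|)\,.
\end{equation}
\end{thm}

Consequently, for every bounded harmonic $f$ the sequence $W_n^f$ converges almost surely and in $L^1$, and its limit $W_\infty^f$ has mean $\langle m,f\rangle$. In particular, the population martingale is uniformly integrable. We denote its limit by $W_\infty$.

\begin{thm}\label{thm:pos}
For every $m\ne0$, one has $W_\infty>0$ almost surely on $S$.
\end{thm}

In \cite{KW}, uniform integrability and positivity are proved with Laplace transforms, following \textsc{D'Souza -- Biggins} \cite{DB}. Uniform integrability can also be reached by the change of measure of \textsc{Lyons -- Pemantle -- Peres} \cite{LPP}, in the multi-type form due to \textsc{Biggins -- Kyprianou} \cite{BK}. Closest to our proof is the truncation method of \textsc{Asmussen} \cite{A} and \textsc{Asmussen -- Hering} \cite{AH}; see \textsc{Bansaye -- Berah -- Cloez} \cite{BBC} for a recent version. There, families are cut at size $\rho^n$, and the martingale is split into an $L^2$-bounded martingale and an $L^1$ remainder. We cut at a much smaller power of the mean population size. The trivial bound on the variance is then enough, and no auxiliary martingale is needed.

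\subsection{Proof of Theorem \ref{thm:sum}}

Let $\tau(t)=\sum_{j>t}j\,\pi(j)$, and for $a\geq 1$ put
$$
\eta(a)=a^{-1/4}+2\tau(a^{1/4})\,,\qquad \ep(a)=\sum_{n\ge0}\eta(\rho^na)\,.
$$
Both functions are non-increasing. By \eqref{UL},
$$
\sum_{n\ge0}\tau(\rho^{n/4})\le\sum_{j\ge1}j\,\pi(j)\,(1+4\log_\rho j)<\infty\,.
$$
Hence $\ep(1)<\infty$, and $\ep(\rho^l)$, being the $l$-th tail of this convergent series, tends to $0$.

Condition on $\Fc_n$, and let $m_1,\dots,m_Z$ be the independent offspring populations of the $Z=\|M_n\|$ particles. Put $\xi_i=\langle m_i,f\rangle$, and write $\EE'$ and $\Var'$ for the conditional mean and variance. Since $f$ is harmonic,
$$
\rho^{n+1}\bigl(W_{n+1}^f-W_n^f\bigr)=\sum_{i=1}^Z(\xi_i-\EE'\xi_i)\,.
$$
For $t>0$, split $\xi_i$ into $\alpha_i=\xi_i\one_{[\|m_i\|\le t]}$ and $\beta_i=\xi_i\one_{[\|m_i\|>t]}$. As $|\xi_i|\le\|m_i\|$, we have $|\alpha_i|\le t$. We also have $\EE'|\beta_i|\le\tau(t)$ by \eqref{UL}, because $j\mapsto j\one_{[j>t]}$ is non-decreasing. By Cauchy -- Schwarz and independence,
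$$
\EE'\Bigl|\sum_i(\xi_i-\EE'\xi_i)\Bigr|
\le\Bigl(\sum_i\Var'\alpha_i\Bigr)^{1/2}+2\sum_i\EE'|\beta_i|
\le t\sqrt Z+2Z\tau(t)\,.
$$
Now let $a=\EE_mZ=\rho^n\|m\|$ and choose $t=a^{1/4}$. Since $\EE_m\sqrt Z\le\sqrt a$, taking expectations gives
$$
\EE_m\bigl|W_{n+1}^f-W_n^f\bigr|\le\rho^{-n-1}a\,\eta(a)\le\|m\|\,\eta(\rho^n\|m\|)\,.
$$
Summing over $n$ proves \eqref{eq:sum}. \qed

\subsection{Proof of Theorem \ref{thm:pos}}

As in \cite{KW}, consider $q(m)=\PP_m[W_\infty=0]$. By \eqref{eq:sum} with $f=\one$,
$$
\|m\|\,q(m)\le\EE_m|W_\infty-W_0|\le\|m\|\,\ep(\|m\|)\,.
$$
Fix an integer $k$ with $\ep(k)\le1/2$. The chain started from $km$ is the sum of $k$ independent copies of the chain started from $m$, so that
$$
q(m)^k=q(km)\le1/2\qquad\text{for all } m\ne0\,.
$$
By the Markov property and L\'evy's theorem,
$$
q(M_n)=\PP_m[W_\infty=0\mid\Fc_n]\longrightarrow\one_{[W_\infty=0]}\qquad\text{almost surely.}
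$$
On $S$ the left-hand side never exceeds $2^{-1/k}<1$, so the limit is $0$. \qed

\section{Limit measures}\label{sec:lim}

\subsection{Stationary spaces and compactifications}

We follow the terminology of \cite{KW}.

\begin{dfn}
A \emph{stationary space} $(\Ks,\ka)$ is a topological space with Borel probability measures $\ka_x$, $x\in\Xs$, satisfying $\ka_x=\sum_yp(x,y)\,\ka_y$. For $m\in\Ms$ we set $\ka_m=\sum_xm(x)\,\ka_x$.

A compactification $\ol\Xs=\Xs\cup\p\Xs$ of the discrete space $\Xs$ is \emph{stochastically resolutive} if, for every $x$, the chain $X_n$ converges $\Pb_x$-almost surely to a point $X_\infty\in\p\Xs$. The law of $X_\infty$ under $\Pb_x$ is the \emph{hitting distribution} $\ka_x$.
\end{dfn}

By the Markov property, the hitting distributions make $\p\Xs$ a stationary space.

Compact spaces are Hausdorff. In \cite{KW} the spaces $\Ks$ and $\p\Xs$ are required to be ``separable'', and this is used in the sense that the space of continuous functions has a countable dense subset. For compact spaces that property is equivalent to \emph{metrisability}, which is the term we use (see also Example \ref{ex:sep}). If $\p\Xs$ is metrisable, then so is $\ol\Xs$. Indeed, the points of $\ol\Xs$ are separated by the indicators of the points of $\Xs$ together with Tietze extensions of a countable dense subset of $C(\p\Xs)$.

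\subsection{Two lemmas}

The first lemma is the standard passage from test functions to measures, used in the same way in \cite{KW} and \cite{CH}.

\begin{lem}\label{lem:weak}
Let $\lambda_n$ be random finite measures on a compact metrisable space $\Ks$. If $\langle\lambda_n,\ph\rangle$ almost surely has a finite limit for each $\ph\in C(\Ks)$, then almost surely $\lambda_n$ converges weak* to a finite measure.
\end{lem}

\begin{proof}
Outside a single null set, convergence holds for $\ph=\one$ and for all $\ph$ in a countable dense set. The total masses are then bounded, so convergence extends to every $\ph\in C(\Ks)$. The limit is a positive linear functional, hence a measure by the Riesz theorem.
\end{proof}

The second lemma says that what vanishes along the underlying chain also vanishes along the rescaled populations. The idea of controlling the populations by a superharmonic majorant appears in \textsc{Candellero -- Hutchcroft} \cite[Section~3]{CH}. They use the probability of visiting a neighbourhood of a closed set to bound subsequential limits, and then proceed from closed sets to open sets and to continuous functions. The majorant below handles a test function in one step.

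\begin{lem}\label{lem:zero}
Let $g\ge0$ be a bounded function on $\Xs$ such that $g(X_n)\to0$ almost surely under every $\Pb_x$. Then $W_n^g\to0$ almost surely.
\end{lem}

\begin{proof}
Put $u(x)=\Eb_x\sup_{j\ge0}g(X_j)$, so that $g\le u$. By the Markov property and dominated convergence,
$$
P^nu(x)=\Eb_x\sup_{j\ge n}g(X_j)\;\downarrow\;0\,.
$$
In particular $Pu\le u$. By \eqref{eq:mean}, $(W_n^u)$ is a non-negative supermartingale whose means $\langle m,P^nu\rangle$ tend to $0$. Its almost sure limit is therefore $0$ by Fatou's lemma, and $0\le W_n^g\le W_n^u$.
\end{proof}

\subsection{Convergence of the populations}

\begin{thm}\label{thm:main}
Let a branching Markov chain satisfy \eqref{BR} and \eqref{UL} and start from $m\neq0$. Suppose that
\begin{enumerate}
\item[{\rm(1)}] $(\Ks,\ka)$ is a compact metrisable stationary space of the underlying chain.
\end{enumerate}
Then
\begin{enumerate}
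\item[{\rm(I)}] the limit
$$
\ka_\Mb=\wlim_{n\to\infty}\rho^{-n}\ka_{M_n}
$$
exists almost surely, and is a finite Borel measure on $\Ks$ whose total mass $W_\infty$ is almost surely positive on $S$;
\item[{\rm(II)}] $\EE_m\,\ka_\Mb=\ka_m$, and in particular $\EE_x\,\ka_\Mb=\ka_x$ for all $x\in\Xs$.
\end{enumerate}
Suppose that
\begin{enumerate}
\item[{\rm(2)}] $\ol\Xs=\Xs\cup\p\Xs$ is a stochastically resolutive compactification with metrisable boundary.
\end{enumerate}
Then {\rm(I)} and {\rm(II)} hold for $\Ks=\p\Xs$ with the hitting distributions, and
\begin{enumerate}
\item[{\rm(III)}] almost surely, as measures on $\ol\Xs$,
$$
\wlim_{n\to\infty}\rho^{-n}M_n=\ka_\Mb\,.
$$
\end{enumerate}
\end{thm}

When $\pi_x(0)=0$ for all $x$, this is the main theorem of \cite[\S3.3]{KW}, except that (III) is asserted there only for Dirichlet regular compactifications.

\begin{proof}
For $\ph\in C(\Ks)$ the function $f(x)=\langle\ka_x,\ph\rangle$ is bounded and harmonic, and $\langle\rho^{-n}\ka_{M_n},\ph\rangle=W_n^f$. By Theorem \ref{thm:sum} and Lemma \ref{lem:weak}, the limit $\ka_\Mb$ exists, with
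$$
\langle\ka_\Mb,\ph\rangle=W_\infty^f\,,\qquad
\EE_m\langle\ka_\Mb,\ph\rangle=\langle m,f\rangle=\langle\ka_m,\ph\rangle\,.
$$
The second identity is (II). The first one, with $\ph=\one$, and Theorem \ref{thm:pos} complete (I).

Assume (2), so that the above applies to $\p\Xs$. For $\ph\in C(\ol\Xs)$ let $f(x)=\langle\ka_x,\ph\rangle=\Eb_x\,\ph(X_\infty)$. By the Markov property and L\'evy's theorem,
$$
f(X_n)=\Eb_x\bigl[\ph(X_\infty)\mid X_0,\dots,X_n\bigr]\longrightarrow\ph(X_\infty)\qquad\Pb_x\text{-almost surely,}
$$
while $\ph(X_n)\to\ph(X_\infty)$ by continuity. So Lemma \ref{lem:zero} applies to $g=|\ph-f|$, and almost surely
$$
\lim_n\,\langle\rho^{-n}M_n,\ph\rangle=\lim_nW_n^f=\langle\ka_\Mb,\ph\rangle\,.
$$
By Lemma \ref{lem:weak}, $\rho^{-n}M_n$ converges weak* almost surely. The limit agrees with $\ka_\Mb$ on a countable dense subset of $C(\ol\Xs)$, which proves (III).
\end{proof}

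Dividing by $W_n$, which tends to $W_\infty>0$ on $S$, we obtain the statement on empirical distributions.

\begin{cor}
Under {\rm(1)}, the averages $\ka_{M_n}/\|M_n\|$ converge weak* to the probability measure $\ka_\Mb/W_\infty$, almost surely on $S$. Under {\rm(2)}, so do the empirical distributions $M_n/\|M_n\|$.
\end{cor}

\subsection{Two examples}

The proof is now complete. We close with an example for each of the two hypotheses.

\begin{ex}
The Martin compactification of an irreducible transient chain is metrisable and stochastically resolutive; see \textsc{Woess} \cite[Section~24, Theorem~24.10]{W}. It need not be Dirichlet regular, but Theorem \ref{thm:main} applies. By (II), under $\PP_x$ the measure $\ka_\Mb$ is almost surely carried by the support of $\ka_x$. This gives \cite[Theorem~1.1]{CH}, and extends it to position dependent branching.
\end{ex}

\begin{ex}\label{ex:sep}
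In (1) it would not be enough to ask that $\Ks$ itself have a countable dense subset, so ``separable'' has to be read as above. Let $P$ be simple random walk on the $6$-regular tree. Start with one particle at a root $o$, and give each particle two children which move independently according to $P$. Let $\nu_x$ be the hitting distributions on the space of ends, and $\mathscr B$ its Borel $\sigma$-algebra.

The compact space $\Ks=\{0,1\}^{\mathscr B}$ is a product of continuum many two-point spaces, so it has a countable dense subset by the Hewitt -- Marczewski -- Pondiczery theorem. Put $\iota(\zeta)=(\one_A(\zeta))_{A\in\mathscr B}$ for an end $\zeta$. For $\ph\in C(\Ks)$ the function $\ph\circ\iota$ is Borel, since $\ph$ is a uniform limit of functions of finitely many coordinates. Thus $\langle\ka_x,\ph\rangle=\langle\nu_x,\ph\circ\iota\rangle$ defines a stationary system of Radon measures on $\Ks$.

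Suppose that $2^{-n}\ka_{M_n}$ converges weak* along a given sample path. Testing with the coordinates shows that the measures $\lambda_n=2^{-n}\nu_{M_n}\ll\nu_o$ converge on every Borel set. By the Vitali -- Hahn -- Saks theorem they are then uniformly absolutely continuous, so $\nu_o(A_n)\to0$ implies $\lambda_n(A_n)\to0$.

For $x\ne o$, let $C_x$ be the set of ends behind $x$ as seen from $o$. By symmetry, $\nu_o(C_x)\le5^{-d(o,x)}$ and $\nu_x(C_x)=5/6$. For $n\geq 1$, let $A_n$ be the union of the $C_x$ over the particles $x$ of $M_n$ with $d(o,x)\ge n/2$. Then $\nu_o(A_n)\le2^n5^{-n/2}\to0$. The walk has speed $2/3$, so by \eqref{eq:mean} the proportion of such particles tends to $1$ in mean. Hence $\limsup_n\lambda_n(A_n)\ge5/6$ almost surely, and the limit in (I) almost surely fails to exist.
\end{ex}

\begin{thebibliography}{BBC25}

\bibitem[Asm76]{A}
S.~Asmussen, \emph{Some martingale methods in the limit theory of supercritical branching processes}, Preprint 1976 No.~13, Institute of Mathematical Statistics, University of Copenhagen.

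\bibitem[AH76]{AH}
S.~Asmussen and H.~Hering, \emph{Strong limit theorems for general supercritical branching processes with applications to branching diffusions}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{36} (1976), 195--212.

\bibitem[BBC25]{BBC}
V.~Bansaye, T.~Berah and B.~Cloez, \emph{Strong law of large numbers and $L\log L$ condition for supercritical branching processes}, arXiv:2503.03324 (2025).

\bibitem[BK04]{BK}
J.~D. Biggins and A.~E. Kyprianou, \emph{Measure change in multitype branching}, Adv. in Appl. Probab. \textbf{36} (2004), 544--581.

\bibitem[CH23]{CH}
E.~Candellero and T.~Hutchcroft, \emph{On the boundary at infinity for branching random walk}, Electron. Commun. Probab. \textbf{28} (2023), 1--12. Numbering refers to arXiv:2205.15287.

\bibitem[DB92]{DB}
J.~C. D'Souza and J.~D. Biggins, \emph{The supercritical Galton--Watson process in varying environments}, Stochastic Process. Appl. \textbf{42} (1992), 39--47.

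\bibitem[KW23]{KW}
V.~A. Kaimanovich and W.~Woess, \emph{Limit distributions of branching Markov chains}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 1951--1983. Statements and numbering refer to the version of May 2022, arXiv:2205.13615.

\bibitem[KS66]{KS}
H.~Kesten and B.~P. Stigum, \emph{A limit theorem for multidimensional Galton--Watson processes}, Ann. Math. Statist. \textbf{37} (1966), 1211--1223.

\bibitem[LPP95]{LPP}
R.~Lyons, R.~Pemantle and Y.~Peres, \emph{Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes}, Ann. Probab. \textbf{23} (1995), 1125--1138.

\bibitem[Woe00]{W}
W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Mathematics, vol.~138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
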